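\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\row}[2]{\begin{bmatrix}#1&#2\end{bmatrix}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\diag}{diag}

\title{Dirac systems with rectangular Weyl functions:\\
an elementary solution of the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

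\begin{abstract}
A short proof is given of the theorem of Fritzsche, Kirstein, Roitberg and
Sakhnovich on the recovery of a Dirac system from its rectangular Weyl
function. The recovery formula is read off from one Fourier representation
of the fundamental solution. Similarity of Volterra operators, operator
identities and factorization theorems are not needed for it, and the proof
covers all locally summable potentials. The Borg--Marchenko-type theorem
and the sufficient conditions for Weyl functions are proved as well.
\end{abstract}

MSC(2020): 34A55, 34B20, 34L40.

Keywords: {\it Dirac system, rectangular matrix potential, Weyl function,
inverse problem, convolution operator.}

\section{Introduction}\label{intro}

We consider the Dirac system
\begin{equation}\label{sys}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z)\quad(x\ge0),
\end{equation}
\begin{equation}
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
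V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},\qquad m=m_1+m_2 .
\end{equation}
Its potential $v$ is a locally summable $m_1\times m_2$ matrix function.
Let $u(x,z)$ be the $m\times m$ solution with $u(0,z)=I_m$. We write
$u_{ik}$ for its blocks and put
\begin{equation}
\beta(x)=\row{I_{m_1}}{0}u(x,0),\qquad \gamma(x)=\row{0}{I_{m_2}}u(x,0).
\end{equation}

Fritzsche, Kirstein, Roitberg and Sakhnovich \cite[Theorem 4.1]{FKRS} gave
a procedure which recovers a locally bounded $v$ from the $m_2\times m_1$
Weyl function $\vp$. It rests on the equality
\begin{equation}\label{key}
\Pi_l^*S_l^{-1}\Pi_l=\int_0^l\gamma(x)^*\gamma(x)\,dx\qquad(l>0),
\end{equation}
where the operators $\Pi_l$ and $S_l$ are built explicitly from $\vp$
(see Section~\ref{HE}). Their proof uses a theorem on the similarity of a
Volterra operator to integration, a normalization of the similarity, the
continual factorization theorem for $S$-nodes, and a theorem on the unique
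solvability of an operator identity. The same scheme is followed in
\cite[Ch.~2]{SSR}. It was extended to locally square-summable potentials in
\cite{S15}, and the later papers \cite{GS,S18,S23} rely on it.

Here \eqref{key} is proved directly, for each fixed $l$. We write a
difference quotient of the fundamental solution at $z=0$ as the Fourier
transform of a function $F$ on $[0,l]$. The differential equation shows
that $\int_0^lF$ is the right-hand side of \eqref{key}, and two energy
estimates show that it is the left-hand side. Besides elementary Fourier
analysis, only the Paley--Wiener and Phragm\'en--Lindel\"of theorems are
used. No result of the works above is assumed.

The ideas behind this argument have a long history. Convolution equations
entered the inverse problem with Krein \cite{Kr}; see \cite{AGKLS,Den}, and
\cite{Pu,Ze} for summable potentials with $m_1=m_2$. Deriving such
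equations from supports (causality) is customary in time-domain inverse
scattering \cite{BLK,Bu}. Recovering a coefficient from the integral of the
solution goes back to Krein and to Sondhi and Gopinath \cite{SG}; compare
\cite{MP}. Our contribution is a derivation of \eqref{key} along these
lines for arbitrary $m_1$, $m_2$ and locally summable $v$. The recovery
procedure itself is that of \cite{FKRS}.

The function $F$ is constructed in Section~\ref{FS}. Section~\ref{HE} deals
with the Weyl function and the operators $S_l$. In Section~\ref{IP} we
obtain the main result, Theorem~\ref{TmIP}, and the Borg--Marchenko-type
theorem. Section~\ref{Sc}, which is not needed for these results, contains
a short proof of the converse statement \cite[Theorem 5.2]{FKRS}.

Throughout, $\eta=\Im z$ and $\BC_+=\{z:\eta>0\}$. We write $|\cdot|$ for
the Euclidean norm and $\|\cdot\|$ for the operator norm, and we put
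$\nu(l)=\int_0^l\|v(x)\|dx$. The space $L^2_n(0,l)$ consists of
$\BC^n$-valued functions, and operators act on matrix functions columnwise.
Functions given on an interval are extended by zero, and
\[
\wh f(z)=\int_{\BR}\E^{2\I tz}f(t)\,dt .
\]
We call $f$ \emph{admissible} if it vanishes near $-\infty$ and
$\E^{-ct}f(t)$ is summable for some $c$. Convolutions of admissible
functions are admissible, and $\wh{f*g}=\wh f\,\wh g$ for large $\eta$.
The indicator function $\chi$ of $(0,\infty)$ has the transform
$\wh\chi(z)=-1/(2\I z)$.

\section{Fourier representation of the fundamental solution}\label{FS}

Differentiation gives $u(x,\ov z)^*ju(x,z)=j$ and, for $u=u(x,z)$,
\begin{equation}\label{en}
(u^*ju)'=-2\eta u^*u,\qquad
\big(\E^{\pm2\eta x}u^*ju\big)'=-2\eta\,\E^{\pm2\eta x}u^*(I_m\mp j)u .
\end{equation}
At $z=0$ we get $u(x,0)ju(x,0)^*=j$. In terms of block rows, this relation
and \eqref{sys} read
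\begin{gather}
\beta j\beta^*=I_{m_1},\qquad \gamma j\gamma^*=-I_{m_2},\qquad
\beta j\gamma^*=0,\label{bg}\\
\beta'=\I v\gamma,\qquad \gamma'=-\I v^*\beta .\label{bg'}
\end{gather}
The following representation is classical (compare \cite{Den}).

\begin{La}\label{LaN}
Let $v\in L^p(0,l)$, $1\le p\le\infty$. Then there is an $m\times m$ matrix
function $N\in L^p(0,l)$ such that
\begin{equation}\label{N}
\E^{\I lz}u(l,z)=\diag\big(\E^{2\I lz}I_{m_1},\,I_{m_2}\big)+\wh N(z).
\end{equation}
\end{La}

\begin{proof}
Iterate the equation
$u(x,z)=\E^{\I xzj}+\I\int_0^x\E^{\I(x-t)zj}jV(t)u(t,z)\,dt$, and move all
exponentials to the right by means of $jV=-Vj$. The initial term of the
resulting series for $\E^{\I lz}u(l,z)$ is the diagonal matrix in
\eqref{N}. The term of order $n\ge1$ is
\[
\I^n\!\!\int\limits_{0<x_1<\dots<x_n<l}\!\! jV(x_n)\cdots jV(x_1)
\diag\big(\E^{2\I\tau z}I_{m_1},\,\E^{2\I(l-\tau)z}I_{m_2}\big)\,
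dx_1\cdots dx_n .
\]
Here $\tau\in[0,l]$ is the total length of the first, third, \dots\ of the
$n+1$ intervals into which the points $x_i$ divide $[0,l]$. In particular,
$\tau-x_1$ does not depend on $x_1$. Replace the variable $x_1$ by $\tau$
in the first block column and by $l-\tau$ in the second. By Minkowski's
inequality, each block column becomes the transform of a function on
$(0,l)$ with $L^p$-norm at most $\|v\|_{L^p(0,l)}\,\nu(l)^{n-1}/(n-1)!$.
Summation over $n$ gives $N$.
\end{proof}

Fix $l>0$ and put
\begin{equation}\label{G}
G(z)=\E^{\I lz}u(l,\ov z)^*ju(l,0)=\E^{\I lz}j\,u(l,z)^{-1}u(l,0).
\end{equation}

\begin{Cy}\label{CyF}
There is a continuous $m\times m$ matrix function $F$ on $[0,l]$ such that
\begin{equation}\label{F}
G(z)=j-2\I z\wh F(z),\qquad
\int_0^lF(t)\,dt=\int_0^l\gamma(x)^*\gamma(x)\,dx .
\end{equation}
\end{Cy}

\begin{proof}
Define $F$ by
\begin{equation}\label{F0}
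F(0)=\col{\beta(l)}{0}-j,\qquad F'(t)=N(l-t)^*ju(l,0).
\end{equation}
According to \eqref{N},
\[
G(z)=\col{\beta(l)}{0}-\E^{2\I lz}\col{0}{\gamma(l)}
+\int_0^l\E^{2\I tz}F'(t)\,dt .
\]
Since $G(0)=j$, we have $F(l)=\col{0}{\gamma(l)}$, and integration by parts
gives the first equality in \eqref{F}. On the other hand, \eqref{sys}
implies
\[
\frac{d}{dx}\Big(\E^{\I xz}u(x,\ov z)^*ju(x,0)\Big)
=-\I z\,\E^{\I xz}u(x,\ov z)^*(I_m-j)u(x,0).
\]
Integrate this over $[0,l]$, divide by $-2\I z$ and let $z\to0$. The result
is $\wh F(0)=\int_0^l\gamma^*\gamma\,dx$.
\end{proof}

\section{Weyl function: estimates and integral representation}\label{HE}

\begin{Dn}
For $z\in\BC_+$, let $\cln(l,z)$ be the set of $m_2\times m_1$ matrices
$\psi$ such that
\[
\mathcal P^*j\mathcal P\ge0,\quad\text{where}\quad
\mathcal P=u(l,z)\col{I_{m_1}}{\psi}.
\]
A Weyl function of \eqref{sys} is a function $\vp$ on $\BC_+$ with
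$\vp(z)\in\bigcap_{l>0}\cln(l,z)$.
\end{Dn}

This is the definition of \cite{FKRS0,FKRS}. The M\"obius transformations
which describe $\cln(l,z)$ there are obtained by expressing $\psi$ through
$\mathcal P$. Existence and uniqueness of $\vp$ are known from
\cite{FKRS0}; they also follow from the estimates which we need.

\begin{Pn}\label{PnW}
For $z\in\BC_+$ the matrix $\vp_l(z):=-u_{22}(l,z)^{-1}u_{21}(l,z)$ is well
defined, and
\begin{gather}
\|u_{22}(l,z)^{-1}\|\le\E^{-\eta l},\label{e1}\\
\Big\|u(l,z)\col{I_{m_1}}{\vp_l(z)}\Big\|\le\E^{-\eta l},\label{e2}\\
\|\vp_l(z)\|^2\le1-\E^{-2\nu(l)}.\label{e3}
\end{gather}
The Weyl function exists, is unique, analytic and non-expansive, and
\begin{equation}\label{e4}
\|\vp(z)-\vp_l(z)\|\le2\big(\E^{4\eta l}-1\big)^{-1/2}.
\end{equation}
\end{Pn}

\begin{proof}
The lower sign in \eqref{en} gives $\E^{-2\eta x}u^*ju\le j$. The lower
right block of this inequality yields
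$u_{22}^*u_{22}\ge\E^{2\eta x}I_{m_2}$, which is \eqref{e1}.

Let $y$, with blocks $y_1$ and $y_2$, solve \eqref{sys} with $y_1(0)=h$,
$y_2(0)=\psi h$ and $|h|=1$. The upper sign in \eqref{en} gives
\begin{equation}\label{bal}
\E^{2\eta l}y(l)^*jy(l)+4\eta\int_0^l\E^{2\eta x}|y_2(x)|^2dx=1-|\psi h|^2 .
\end{equation}
For $\psi=\vp_l(z)$ we have $y_2(l)=0$. Hence $\vp_l(z)\in\cln(l,z)$ and
$\E^{2\eta l}|y(l)|^2\le1-|\vp_l(z)h|^2$, which proves \eqref{e2}. It
proves \eqref{e3} too, because $(|y|^2)'\ge-2(\eta+\|v\|)|y|^2$ and so
$\E^{2\eta l}|y(l)|^2\ge\E^{-2\nu(l)}$.

If $\psi,\wt\psi\in\cln(l,z)$, the corresponding solutions satisfy
$y_2-\wt y_2=u_{22}(\psi-\wt\psi)h$. By \eqref{e1} and \eqref{bal},
\[
\big(\E^{4\eta l}-1\big)|(\psi-\wt\psi)h|^2
\le4\eta\int_0^l\E^{2\eta x}|y_2-\wt y_2|^2dx\le4 .
\]
Thus the diameter of $\cln(l,z)$ does not exceed the right-hand side of
\eqref{e4}. The sets $\cln(l,z)$ are closed and nonempty, and by \eqref{en}
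they decrease as $l$ grows. So they have exactly one common point $\vp(z)$,
and \eqref{e4} holds. As a locally uniform limit of the functions $\vp_l$,
the function $\vp$ is analytic and non-expansive.
\end{proof}

We shall use a well-known lemma on supports (see \cite{Si} and the proof of
Theorem~4.5 in \cite{FKRS}).

\begin{La}\label{LaS}
Let $g$ be admissible and $a\in\BR$. If $\wh g(z)=O(\E^{-2a\eta})$ as
$\eta\to\infty$ along some ray $\Re z=c\eta$, then $g=0$ a.e.\ on
$(-\infty,a)$.
\end{La}

\begin{proof}
Consider
\[
Q(z):=\int_{-\infty}^a\E^{2\I(t-a)z}g(t)\,dt
=\E^{-2\I az}\wh g(z)-\int_a^\infty\E^{2\I(t-a)z}g(t)\,dt .
\]
By the first expression, $Q$ is entire of exponential type, is bounded for
$\eta\le0$, and tends to zero as $\eta\to-\infty$. By the second, which is
valid for large $\eta$, it is bounded on the ray. The ray divides $\BC_+$
into two angles smaller than $\pi$, and $Q$ is bounded in both by the
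Phragm\'en--Lindel\"of theorem. Liouville's theorem gives $Q\equiv0$.
\end{proof}

Now we introduce the objects from \eqref{key}. Let $\vp$ be any bounded
analytic $m_2\times m_1$ matrix function in $\BC_+$. Then $\vp(z)/(2\I z)$
belongs to the Hardy class $H^2$ in each half-plane $\eta>\varepsilon>0$.
By the Paley--Wiener theorem \cite[Theorem~V]{PW},
\begin{equation}\label{rep}
\vp(z)=2\I z\,\wh\Phi_1(z)\qquad(z\in\BC_+),
\end{equation}
where $\Phi_1$ vanishes for $x<0$ and $\E^{-\varepsilon x}\Phi_1\in L^2$
for every $\varepsilon>0$. In particular, $\Phi_1$ is admissible. Fourier
inversion gives, for any $\eta>0$ and with the limit taken in $L^2$,
\begin{equation}\label{Phi}
\Phi_1\Big(\frac x2\Big)=\frac1\pi\,\E^{x\eta}\,
\mathop{\mathrm{l.i.m.}}_{a\to\infty}
\int_{-a}^a\E^{-\I x\xi}\,\frac{\vp(\xi+\I\eta)}{2\I(\xi+\I\eta)}\,d\xi .
\end{equation}
Suppose that $\Phi_1(x)=\int_0^xk(t)\,dt$ with a locally summable $k$. We
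define $T_l:L^2_{m_1}(0,l)\to L^2_{m_2}(0,l)$ and $S_l$ by
\begin{equation}\label{S}
(T_lf)(x)=\int_0^xk(x-t)f(t)\,dt,\qquad S_l=I-T_lT_l^* .
\end{equation}
Written out, $S_l$ is the operator of \cite{FKRS} (note that
$\Phi_1(0)=0$):
\begin{equation}\label{s}
\begin{gathered}
(S_lf)(x)=f(x)-\int_0^ls(x,t)f(t)\,dt,\\
s(x,t)=\int_0^{\min(x,t)}\Phi_1'(x-r)\Phi_1'(t-r)^*dr .
\end{gathered}
\end{equation}
Finally, $\Pi_l:\BC^m\to L^2_{m_2}(0,l)$ is the multiplication by
\begin{equation}\label{Pi}
\Pi(x)=\row{\Phi_1(x)}{I_{m_2}} .
\end{equation}
We have the usual bound
\begin{equation}\label{T}
\|T_l\|\le q:=\sup\nolimits_{z\in\BC_+}\|\vp(z)\| .
\end{equation}
Indeed, for $f\in L^2_{m_1}(0,l)$ the function $-\vp\wh f$ lies in
$H^2(\BC_+)$. So it equals $\wh g$, where $g\in L^2_{m_2}(0,\infty)$ and
$\|g\|_{L^2}\le q\|f\|_{L^2}$. Division by $-2\I z$ gives
$\chi*g=\Phi_1*f=\chi*k*f$, and thus $g=T_lf$ on $(0,l)$.

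\begin{Tm}\label{TmPhi}
Let $\vp$ be the Weyl function of \eqref{sys}, where
$v\in L^p_{\rm loc}[0,\infty)$ and $1\le p\le\infty$. Then
$\Phi_1(x)=\int_0^xk(t)\,dt$ with $k\in L^p_{\rm loc}[0,\infty)$, and
$S_l\ge\E^{-2\nu(l)}I$ for all $l>0$. Moreover, there are admissible
functions $k_l$ on $(0,\infty)$ such that
\begin{equation}\label{kl}
\vp_l=-\wh k_l\ \text{ for large }\eta,\qquad k_l=k\ \text{ on }(0,l).
\end{equation}
\end{Tm}

\begin{proof}
By Lemma~\ref{LaN}, $\vp_l=-(I_{m_2}+\wh N_{22})^{-1}\wh N_{21}$. Choose
$c$ so large that $\|\E^{-ct}N_{22}\|_{L^1}<1$. By Young's inequality the
series
\[
k_l:=N_{21}-N_{22}*N_{21}+N_{22}*N_{22}*N_{21}-\cdots,
\]
multiplied by $\E^{-ct}$, converges in $L^1\cap L^p$, and we get
$\vp_l=-\wh k_l$. The transform of $\Phi_1-\chi*k_l$ is
$(\vp-\vp_l)/(2\I z)$, which is $O(\E^{-2l\eta})$ by \eqref{e4}. Hence
$\Phi_1=\chi*k_l$ on $(0,l)$ by Lemma~\ref{LaS}. As $l$ is arbitrary, the
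statements on $k$ follow. We also see that $\vp$ and $\vp_l$ generate the
same operator $T_l$. Therefore \eqref{T}, applied to $\vp_l$, and
\eqref{e3} give $\|T_l\|^2\le1-\E^{-2\nu(l)}$.
\end{proof}

\section{Inverse problem and local uniqueness}\label{IP}

Let $\vp$ be the Weyl function of \eqref{sys} and fix $l>0$. Denote by
$F_1$ and $F_2$ the upper ($m_1\times m$) and lower ($m_2\times m$) block
rows of the function $F$ from Corollary~\ref{CyF}.

\begin{Pn}\label{PnKey}
On $(0,l)$ we have
\begin{equation}\label{GL}
F_2-T_lF_1=\Pi,\qquad F_1=T_l^*F_2 .
\end{equation}
Consequently, equality \eqref{key} holds.
\end{Pn}

\begin{proof}
The definition of $\vp_l$ means that
$\row{\vp_l}{I_{m_2}}j=-u_{22}^{-1}\row{0}{I_{m_2}}u$ at $x=l$. Hence
\eqref{G}, \eqref{e1} and \eqref{e2} give, in $\BC_+$,
\begin{align}
\row{\vp_l(z)}{I_{m_2}}G(z)
&=-\E^{\I lz}u_{22}(l,z)^{-1}\gamma(l)=O(\E^{-2l\eta}),\label{A}\\
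G(\ov z)^*\col{I_{m_1}}{\vp_l(z)}
&=\E^{-\I lz}u(l,0)^*ju(l,z)\col{I_{m_1}}{\vp_l(z)}=O(1).\label{B}
\end{align}
We substitute \eqref{F} and \eqref{kl} into these two estimates.

The left-hand side of \eqref{A}, divided by $2\I z$, is the transform of
\[
\row{\chi*k_l}{\chi I_{m_2}}+k_l*F_1-F_2 .
\]
By Lemma~\ref{LaS} this function vanishes on $(0,l)$, which is the first
equality in \eqref{GL}.

Put $F^\sharp(t)=F(-t)^*$, so that $G(\ov z)^*=j+2\I z\wh{F^\sharp}(z)$.
Since $\vp_l$ is bounded, \eqref{B} shows that the transform of
$F_1^\sharp-F_2^\sharp*k_l$ is bounded for large $\eta$. By
Lemma~\ref{LaS} this function vanishes on $(-\infty,0)$. At the point $-t$,
where $0<t<l$, we obtain
\[
F_1(t)^*=\int_t^lF_2(r)^*k(r-t)\,dr,
\]
which is the second equality in \eqref{GL}.

It follows from \eqref{GL} that $F_2=S_l^{-1}\Pi$. Since
$\Phi_1=T_lI_{m_1}$, we also have
$\int_0^l\Phi_1^*F_2\,dt=\int_0^lT_l^*F_2\,dt=\int_0^lF_1\,dt$. Thus, by
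\eqref{F},
\[
\Pi_l^*S_l^{-1}\Pi_l=\int_0^l\col{\Phi_1^*F_2}{F_2}dt=\int_0^lF\,dt
=\int_0^l\gamma^*\gamma\,dx .\qedhere
\]
\end{proof}

Because $\gamma$ is continuous, \eqref{key} determines the Hamiltonian
\begin{equation}\label{H}
H(l):=\gamma(l)^*\gamma(l)=\frac{d}{dl}\big(\Pi_l^*S_l^{-1}\Pi_l\big).
\end{equation}
The passage from $H$ to $v$ is the same short calculation as in
\cite{FKRS}. Write $\beta=\row{\beta_1}{\beta_2}$ and
$\gamma=\row{\gamma_1}{\gamma_2}$ with square blocks $\beta_1$ and
$\gamma_2$. By \eqref{bg} these two blocks are invertible, the locally
absolutely continuous function
\begin{equation}\label{sig}
\sigma:=H_{22}^{-1}H_{21}=\gamma_2^{-1}\gamma_1
\end{equation}
satisfies $I_{m_2}-\sigma\sigma^*=(\gamma_2^*\gamma_2)^{-1}>0$, and
\begin{equation}\label{rows}
\gamma=\gamma_2\row{\sigma}{I_{m_2}},\qquad
\beta=\beta_1\wt\beta,\quad \wt\beta:=\row{I_{m_1}}{\sigma^*}.
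\end{equation}
In particular, $\wt\beta j\wt\beta^*=I_{m_1}-\sigma^*\sigma>0$. Relations
\eqref{bg} and \eqref{bg'} give $\gamma'j\gamma^*=0$ and
$\beta'j\beta^*=0$. After the substitution of \eqref{rows}, these become
linear differential equations with locally summable coefficients:
\begin{align}
\gamma_2'&=\gamma_2\,\sigma'\sigma^*(I_{m_2}-\sigma\sigma^*)^{-1},
&\gamma_2(0)&=I_{m_2},\label{g2}\\
\beta_1'&=-\beta_1(\wt\beta'j\wt\beta^*)(\wt\beta j\wt\beta^*)^{-1},
&\beta_1(0)&=I_{m_1}.\label{b1}
\end{align}
They determine $\gamma_2$ and $\beta_1$ uniquely. The same two relations
give $\beta'j\gamma^*=-\I v$. Together with Theorem~\ref{TmPhi} and
Proposition~\ref{PnKey}, this proves the main theorem. For locally bounded
$v$ it is \cite[Theorem 4.1]{FKRS}.

\begin{Tm}\label{TmIP}
A locally summable potential $v$ of system \eqref{sys} is uniquely
determined by the Weyl function $\vp$, and is recovered as follows.
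\begin{enumerate}
\item Find $\Phi_1$ from \eqref{Phi}. This function is locally absolutely
continuous, $\Phi_1(0)=0$, and $\Phi_1'$ is locally bounded if $v$ is.
\item Form $S_l$ and $\Pi_l$ by \eqref{s} and \eqref{Pi}. The operators
$S_l$ are positive and boundedly invertible, and $H$ is given by \eqref{H}.
\item Find $\gamma$ and $\beta$ from $H$ by \eqref{sig}--\eqref{b1}. Then,
almost everywhere,
\begin{equation}
v(x)=\I\beta'(x)j\gamma(x)^* .
\end{equation}
\end{enumerate}
\end{Tm}

\begin{Rk}
Both sides of $F_1=T_l^*F_2$ are continuous. Putting $t=0$ and using
\eqref{F0}, we get the direct formula of \cite[Proposition 4.3]{FKRS}:
\[
\beta(l)=\row{I_{m_1}}{0}+\int_0^l\Phi_1'(t)^*\big(S_l^{-1}\Pi\big)(t)\,dt .
\]
\end{Rk}

The Borg--Marchenko-type result \cite[Theorem 4.5]{FKRS} also extends to
locally summable potentials.

\begin{Tm}
Let $\vp$ and $\wt\vp$ be the Weyl functions corresponding to locally
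summable potentials $v$ and $\wt v$. Assume that, for every $r\in(0,l)$, we
have $\|\vp(z)-\wt\vp(z)\|=O(\E^{-2r\eta})$ as $\eta\to\infty$ along a ray
$\Re z=c\eta$. Then $v=\wt v$ a.e.\ on $(0,l)$.
\end{Tm}

\begin{proof}
By \eqref{rep} and Lemma~\ref{LaS}, $\Phi_1=\wt\Phi_1$ on $(0,l)$. The
procedure of Theorem~\ref{TmIP} recovers $v$ on $(0,l)$ from these values
alone.
\end{proof}

\section{Positivity of $S_l$ and sufficient conditions for Weyl functions}
\label{Sc}

The next statement is \cite[Theorem 5.2]{FKRS}, except that the
invertibility of $S_l$, which is assumed there, appears as a conclusion.

\begin{Tm}\label{TmS}
Let $\vp$ be an analytic non-expansive $m_2\times m_1$ matrix function in
$\BC_+$. Assume that the function \eqref{Phi} has the form
$\Phi_1(x)=\int_0^xk(t)\,dt$ with a locally bounded $k$. Then the operators
$S_l$ are positive and boundedly invertible. There are unique
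factorizations
\begin{equation}\label{fac}
S_l^{-1}=E_l^*E_l,\qquad (E_lf)(x)=f(x)+\int_0^xE(x,t)f(t)\,dt,
\end{equation}
with a continuous kernel $E(x,t)$, and this kernel is the same for all $l$.
Moreover, $\vp$ is the Weyl function of system \eqref{sys} with the locally
bounded potential
\begin{equation}\label{v}
v(x)=\big(\I E_lk\big)(x)^*\qquad(0<x<l).
\end{equation}
\end{Tm}

We prove two lemmas under the assumptions of this theorem. The first
combines a familiar translation argument with the construction of
triangular factors from \cite[Ch.~IV]{GK}.

\begin{La}
The statements of Theorem~\ref{TmS} on $S_l$ and $E_l$ hold.
\end{La}

\begin{proof}
The operators $T_l$ are compact, and $\|T_l\|\le1$ by \eqref{T}. Suppose
that $\|T_l\|=1$. Then $T_l$ preserves the norm of some $f\ne0$. Since
convolution commutes with translations, the contraction $T_{2l}$ preserves
the norms of all $f(\cdot-a)$, $0\le a\le l$. So these translates belong to
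the finite-dimensional space $\ker(I-T_{2l}^*T_{2l})$. But they are
linearly independent, because their supports have different left ends. Thus
$\|T_l\|<1$, and $S_l$ is positive and boundedly invertible.

The kernel $s$ is continuous, since translations are continuous in $L^2$.
Put $E(x,\cdot)^*=S_x^{-1}s(\cdot,x)$, that is,
\begin{equation}\label{E}
E(x,t)=s(x,t)+\int_0^xE(x,r)s(r,t)\,dr\qquad(0\le t\le x).
\end{equation}
The invertible operators $S_x\oplus I$ in $L^2_{m_2}(0,l)$ are norm
continuous in $x\in[0,l]$. Hence $x\mapsto E(x,\cdot)$ is continuous in
$L^2$, and \eqref{E} shows that $E(x,t)$ is continuous.

Equation \eqref{E} says that the integral kernel of $E_lS_l-I$ vanishes for
$t<x$. The same is then true of $E_lS_lE_l^*-I$. This operator is
self-adjoint, so it is zero. As $E_l-I$ is a Volterra operator, $E_l$ is
invertible and \eqref{fac} follows. Conversely, \eqref{fac} gives
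$E_lS_l=(E_l^*)^{-1}$ and hence \eqref{E} for $x\le l$, which proves
uniqueness.
\end{proof}

From now on we omit the index of $E_l$. The second lemma is a relation of
Krein--Levinson type (compare \cite{KLM}).

\begin{La}\label{LaD}
If $f$ is locally Lipschitz on $[0,\infty)$, then so is $Ef$, and almost
everywhere
\begin{equation}\label{D}
(Ef)'(l)=(Ef')(l)+(Ek)(l)\int_0^l(Ek)(t)^*(Ef)(t)\,dt .
\end{equation}
\end{La}

\begin{proof}
For any continuous $f$, formula \eqref{fac} shows that
\[
g_l(t):=(S_l^{-1}f)(t)=(Ef)(t)+\int_t^lE(x,t)^*(Ef)(x)\,dx
\]
is continuous in $(l,t)$, $0\le t\le l$, and that
\begin{equation}\label{end}
(S_l^{-1}f)(l)=(Ef)(l).
\end{equation}
The function $c_l(t):=(T_l^*g_l)(t)=\int_0^{l-t}k(r)^*g_l(t+r)\,dr$ is also
continuous in $(l,t)$, and by \eqref{fac} the integral in \eqref{D} equals
$c_l(0)$.

Let $\delta>0$ and $0\le t\le l$. Write the equation
$g_{l+\delta}-k*c_{l+\delta}=f$ at the point $t+\delta$, and separate the
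contribution of the values of $c_{l+\delta}$ on $(0,\delta)$. Since
$c_{l+\delta}(\cdot+\delta)=T_l^*\big(g_{l+\delta}(\cdot+\delta)\big)$, we
obtain $S_l\big(g_{l+\delta}(\cdot+\delta)\big)=f+\delta h_\delta$, where
\[
h_\delta(t)=\frac1\delta\int_0^\delta
\big(f'(t+r)+k(t+r)c_{l+\delta}(\delta-r)\big)dr .
\]
The function $h_\delta$ is continuous, so \eqref{end} yields
\[
(Ef)(l+\delta)=(Ef)(l)+\delta\,(Eh_\delta)(l).
\]
The functions $h_\delta$ are uniformly bounded while $l+\delta$ stays
bounded. Hence $Ef$ is locally Lipschitz. As $\delta\to0$, we have
$h_\delta\to f'+k\,c_l(0)$ at every common Lebesgue point of $f'$ and $k$.
If $l$ is such a point, dominated convergence gives \eqref{D} for the right
derivative, and this suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TmS}]
Define $v$ by \eqref{v}, so that $Ek=-\I v^*$. For fixed $z$ put
\begin{gather*}
f(x)=\E^{-2\I xz}\row{\int_0^x\E^{2\I tz}k(t)\,dt}{I_{m_2}},\\
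\Gamma=Ef,\qquad B(x)=\row{I_{m_1}}{0}+\I\int_0^xv(t)\Gamma(t)\,dt .
\end{gather*}
Since $f'=-2\I zf+k\row{I_{m_1}}{0}$, Lemma~\ref{LaD} gives
$\Gamma'=-2\I z\Gamma-\I v^*B$. Together with $B'=\I v\Gamma$ and the
values at $x=0$, this shows that the fundamental solution for the potential
$v$ is
\[
u(x,z)=\E^{\I xz}\col{B(x)}{\Gamma(x)} .
\]
By \eqref{rep} and integration by parts,
\[
f(x)\col{I_{m_1}}{\vp(z)}
=\Phi_1(x)+2\I z\int_x^\infty\E^{2\I(t-x)z}\Phi_1(t)\,dt=O(|z|)
\]
uniformly for $0\le x\le l$ and $\eta\ge1$. Using \eqref{e1} we obtain
\[
\vp(z)-\vp_l(z)=\E^{\I lz}u_{22}(l,z)^{-1}\Gamma(l)\col{I_{m_1}}{\vp(z)}
=O\big(|z|\E^{-2l\eta}\big).
\]
Let $\wt\vp$ be the Weyl function corresponding to $v$. In view of
\eqref{e4}, we have $(\vp-\wt\vp)/(2\I z)=O(\E^{-2l\eta})$ for every $l$.
Lemma~\ref{LaS} gives $\Phi_1=\wt\Phi_1$, that is, $\vp=\wt\vp$.
\end{proof}

\begin{thebibliography}{99}

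\bibitem{AGKLS}
D. Alpay, I. Gohberg, M.A. Kaashoek, L. Lerer, A.L. Sakhnovich,
Krein systems and canonical systems on a finite interval: accelerants with
a jump discontinuity at the origin and continuous potentials,
arXiv:0912.4444.

\bibitem{BLK}
A.M. Bruckstein, B.C. Levy, T. Kailath,
Differential methods in inverse scattering,
SIAM J. Appl. Math. 45 (1985), 312--335.

\bibitem{Bu}
R. Burridge,
The Gelfand--Levitan, the Marchenko, and the Gopinath--Sondhi integral
equations of inverse scattering theory, regarded in the context of inverse
impulse-response problems, Wave Motion 2 (1980), 305--323.

\bibitem{Den}
S.A. Denisov,
Continuous analogs of polynomials orthogonal on the unit circle and Krein
systems, Int. Math. Res. Surveys 2006, Art. ID 54517.

\bibitem{FKRS0}
B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich,
Weyl theory and explicit solutions of direct and inverse problems for a
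Dirac system with rectangular matrix potential, arXiv:1105.2013.

\bibitem{FKRS}
B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich,
Recovery of Dirac system from the rectangular Weyl matrix function,
Inverse Problems 28 (2012), 015010; arXiv:1106.1263.

\bibitem{GS}
F. Gesztesy, A.L. Sakhnovich,
The inverse approach to Dirac-type systems based on the $A$-function
concept, arXiv:1903.00779.

\bibitem{GK}
I. Gohberg, M.G. Krein,
Theory and Applications of Volterra Operators in Hilbert Space,
Amer. Math. Soc., Providence, 1970.

\bibitem{KLM}
T. Kailath, L. Ljung, M. Morf,
Generalized Krein--Levinson equations for efficient calculation of Fredholm
resolvents of nondisplacement kernels, in: Topics in Functional Analysis,
Academic Press, New York, 1978.

\bibitem{Kr}
M.G. Krein,
Continuous analogues of propositions on polynomials orthogonal on the unit
circle, Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

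\bibitem{MP}
N. Makarov, A. Poltoratski,
Etudes for the inverse spectral problem, arXiv:2204.08395.

\bibitem{PW}
R.E.A.C. Paley, N. Wiener,
Fourier Transforms in the Complex Domain, Amer. Math. Soc., New York, 1934.

\bibitem{Pu}
D.V. Puyda,
Inverse spectral problems for Dirac operators with summable matrix-valued
potentials, arXiv:1205.2250.

\bibitem{S15}
A.L. Sakhnovich,
Inverse problem for Dirac systems with locally square-summable potentials
and rectangular Weyl functions, J. Spectr. Theory 5 (2015), 547--569.

\bibitem{S18}
A.L. Sakhnovich,
On accelerants and their analogs, and on the characterization of the
rectangular Weyl functions for Dirac systems with locally square-integrable
potentials on a semi-axis, arXiv:1611.00550.

\bibitem{S23}
A.L. Sakhnovich,
Dirac systems with locally square-integrable potentials: direct and inverse
problems for the spectral functions, arXiv:2306.12976.

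\bibitem{SSR}
A.L. Sakhnovich, L.A. Sakhnovich, I.Ya. Roitberg,
Inverse Problems and Nonlinear Evolution Equations,
De Gruyter, Berlin, 2013.

\bibitem{Si}
B. Simon,
A new approach to inverse spectral theory, I. Fundamental formalism,
Ann. of Math. 150 (1999), 1029--1057.

\bibitem{SG}
M.M. Sondhi, B. Gopinath,
Determination of vocal-tract shape from impulse response at the lips,
J. Acoust. Soc. Am. 49 (1971), 1867--1873.

\bibitem{Ze}
J. Zeng,
Gelfand--Levitan condition for Dirac operators, arXiv:2508.09002.

\end{thebibliography}

\end{document}
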